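# Breakdown of the universal scaling form of AC response in variable range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the AC conductivity in two-dimensional variable range hopping is a universal function of $\omega/T\sigma(0)$. We prove that in the standard resistor–capacitor network this scaling fails as $T\to0$. Dispersion sets in at a frequency lower than $T\sigma(0)$ by a power of $T$. We show this for Mott hopping and, with symmetric rates, also with a linear Coulomb gap and a long-range Coulomb interaction. We also derive the exact scaling form at higher frequencies.

## Introduction

AC conductivities of a disordered solid, measured at different temperatures, can often be brought onto one curve. A common prescription, due to Summerfield [1,2], is
$$
\frac{\sigma(\omega)}{\sigma(0)}=F(\tilde\omega),\qquad \tilde\omega=\frac{\omega}{T\sigma(0)} .\tag{1}
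$$
It says that dispersion starts at a frequency of order $T\sigma(0)$.

Bergli and Galperin [3] found such a collapse of $\mathrm{Re}\,\sigma$, almost up to the saturation frequency, in Monte Carlo simulations of variable range hopping (VRH) in a 2D Coulomb glass. A more general prescription uses the frequency unit $\sigma(0)/\Delta\epsilon$, where $\Delta\epsilon$ is the dielectric strength [4]. Amir [5] verified it numerically for a mean-field electron glass, and collapses have also been found in site energy models [6]. The two prescriptions agree only if $T\Delta\epsilon$ is constant, which is not guaranteed [4]. The analytical theories of the dispersion rest on effective medium or cluster approximations [2,7], while the rigorous low-temperature results on VRH known to us concern DC transport [8].

Here we decide whether Eq. (1) survives as $T\to0$ in the network model of VRH. It does not. The clusters that can follow a field of frequency $T\sigma(0)$ are close to percolation, and they store more charge than Eq. (1) allows. The network has independent site energies and mean-field occupation numbers. Our proofs do not extend to the many-electron dynamics simulated in Ref. [3].

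## Model

Sites with positions $\mathbf r_i$ on a square torus and energies $|\epsilon_i|\le W$, counted from the Fermi level, form a Poisson process of intensity $|\epsilon|^\alpha\,d\epsilon\,d^2r$, with $\alpha\ge0$. Mott hopping is $\alpha=0$, and $\alpha=1$ represents the Efros–Shklovskii gap. The unit of length is half the localization length, and the charge and attempt frequency equal one. We consider two transition rates,
$$
\Gamma_{ij}=e^{-r_{ij}}\min\big(1,e^{-(\epsilon_j-\epsilon_i)/T}\big)
\quad\text{and}\quad
\Gamma_{ij}=e^{-r_{ij}}e^{-(\epsilon_j-\epsilon_i)/2T}.\tag{2}
$$
The first is the Metropolis form used in Ref. [3]. The second, which we call symmetric, is the small polaron form up to a common factor that cancels in Eq. (1).

Let $n_i$ be the Fermi function, $m_i=n_i(1-n_i)$ and $g_{ij}=n_i(1-n_j)\Gamma_{ij}=g_{ji}$. Linearizing the rate equations gives the usual network [5,9]. In a field $E$ along $x$, the current through a link is $g_{ij}$ times the drop of $(H\delta n)_i-Ex_i/T$, where
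$$
H_{ij}=\frac{\delta_{ij}}{m_i}+\frac1T\,\frac{\kappa}{\sqrt{r_{ij}^2+T^{-2}}}.\tag{3}
$$
We take $\kappa=0$, except that for $\alpha=1$ any $\kappa\ge0$ is allowed. The last term is the long-range part of the Coulomb interaction; the part at distances below $1/T$ is represented by the gap. It acts on neutral charge distributions and is summed over periodic images. It is positive semidefinite, being a mixture of Gaussians.

To extract the conductivity, take $E\propto e^{st}$ and write $H\delta n=-(E/T)f$. The continuity equation is the stationarity condition in
$$
D(s)=\overline{\min_f\Big[\sum_{i<j}g_{ij}(x_{ij}+f_j-f_i)^2+s\langle f,H^{-1}f\rangle\Big]},\tag{4}
$$
and the conductivity is the continuation $\sigma(\omega)=D(i\omega)/T$. The bar denotes the disorder average per unit area, $x_{ij}$ is the shortest displacement along the field, and $\langle f,H^{-1}f\rangle$ is the maximum of $2\langle q,f\rangle-\langle q,Hq\rangle$ over neutral $q$. The sample is always taken large before $T\to0$.

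Diagonalizing the two quadratic forms in $f$ simultaneously, the minimum becomes $\sum g_{ij}x_{ij}^2-\sum_k b_k^2/(\lambda_k+s)$ with $\lambda_k>0$. Hence
$$
D(s)=\int\frac{s}{s+\lambda}\,\mu(d\lambda),\tag{5}
$$
where $\mu$ is a finite positive measure on $[0,\infty)$ with an atom $D(0)$ at zero. Checking each $\lambda$ separately gives
$$
\sqrt2\,|D(i\omega)|\ge \mathrm{Re}\,D(i\omega)+\mathrm{Im}\,D(i\omega)\ge D(\omega),\qquad
\frac{D(s)}{s}=\frac2\pi\int_0^\infty\frac{\mathrm{Re}\,D(i\omega)}{s^2+\omega^2}\,d\omega.\tag{6}
$$

The large parameter is the VRH exponent $\zeta=T^{-(1+\alpha)/(3+\alpha)}$. From now on we measure lengths in units of $\zeta$ and use the energies $u_i=\epsilon_i/T\zeta$. This leaves $D$ unchanged, and the intensity becomes $|u|^\alpha du\,d^2r$. Moreover
$$
\tfrac14e^{-\zeta h_{ij}}\le g_{ij}\le e^{-\zeta h_{ij}},\qquad
h_{ij}=r_{ij}+\tfrac12(|u_i|+|u_j|)+\tfrac12|u_i-u_j|,\tag{7}
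$$
where the last term is absent for symmetric rates.

Following Ref. [10], let $G_h$ be the graph of links with $h_{ij}\le h$. Its links have length at most $h$ and involve only sites with $|u|\le2h$, so at low $T$ its law does not depend on $T$. Setting the energy of a site to zero can only add links. We write $h_c$ for the percolation threshold, defined below through crossing probabilities. Finally, $\tau_h(\mathbf r)$ is the probability that two zero-energy sites added at $0$ and $\mathbf r$ are connected in $G_h$.

## Breakdown of scaling

The main result concerns frequencies of order $T\sigma(0)$.

**Theorem 1.** *Assume one of the following:*

*(a) either of the rates (2), with $\alpha<1/3$;*

*(b) symmetric rates with $\alpha\le1$, including $\alpha=1$ with any $\kappa\ge0$.*

*There is $\gamma>0$ such that, for all sufficiently low $T$ and all sufficiently large samples,*
$$
D(s)\ge\zeta^\gamma s\qquad\text{for }0<s\le\zeta D(0).\tag{8}
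$$
*Consequently*
$$
\frac{|\sigma(\omega)|}{\sigma(0)}\ge\frac{\zeta^\gamma\,\tilde\omega}{\sqrt2}\qquad\text{for }0<\tilde\omega\le\zeta,\tag{9}
$$
$$
\frac2\pi\int_0^\infty\frac{\mathrm{Re}\,\sigma(\omega)}{\sigma(0)}\,\frac{d\tilde\omega}{1+\tilde\omega^2}\ge\zeta^\gamma.\tag{10}
$$
*In case (a) any $\gamma<1/3-\alpha$ will do. In case (b) with $\kappa=0$ one can take $\gamma>1-\alpha$.*

Thus at every fixed $\tilde\omega>0$ the modulus of the left side of Eq. (1) diverges as $T\to0$. For Mott hopping with Metropolis rates, $|\sigma|$ has already doubled at $\omega=T^{1/9-o(1)}\,T\sigma(0)$.

At higher frequencies an exact scaling form does exist, in the variable $\ln(1/\omega)/\zeta$. Define
$$
\Phi(h)=A_\alpha\int\tau_h(\mathbf r)\,x^2\,d^2r,\qquad
A_\alpha=\frac18\iint_{\mathbb R^2}\frac{|tt'|^\alpha\,dt\,dt'}{\cosh^2(t/2)+\cosh^2(t'/2)}.\tag{11}
$$

**Theorem 2.** *Let $\kappa=0$, with either rate and any $\alpha\ge0$. For $0<h<h_c$ and $\omega=e^{-\zeta h}$, as $T\to0$,*
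$$
\zeta^{2+2\alpha}\,\frac{T\sigma(\omega)}{i\omega}\to\Phi(h),\qquad
\zeta^{2+2\alpha}\,\frac2\pi\int_\omega^\infty\frac{T\,\mathrm{Re}\,\sigma(\omega')}{\omega'^2}\,d\omega'\to\Phi(h).\tag{12}
$$

This turns the cluster picture of Ref. [7] into a limit theorem. It has a consequence that also covers Metropolis rates with $\alpha=1$, a case that Theorem 1 does not reach.

**Corollary.** *In the setting of Theorem 2, let $\sigma$ be an infinite-sample limit with $\sigma(0)>0$, as Eq. (1) presupposes. There is no function $F$ and no $\omega_1>0$ such that $\mathrm{Re}\,\sigma(\omega)/\sigma(0)$ stays within a constant factor of $F(\tilde\omega)$ for all $\omega\le\omega_1$ and all low $T$.*

We can compare Theorem 1 with the four curves from Ref. [2] that were fitted in Ref. [3]: the effective medium, the two percolation path and the diffusion cluster approximations. Their real parts grow at most as $\tilde\omega/\ln^2\tilde\omega$, so the integral in Eq. (10) is finite for each. With a $T$-independent fitting parameter, none of them can even bound $\mathrm{Re}\,\sigma/\sigma(0)$ from above up to a constant.

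The excess is not a high-frequency background. By Eq. (6), frequencies above $s=e^{-\zeta h}$ contribute at most $2D(s)/s$ to Eq. (10). This tends to zero for every $h<h_c$, by Theorem 2 and because $\kappa>0$ only lowers $D(s)$.

The violation should nevertheless be hard to see. The following estimate is heuristic and is not used in the proofs. The 2D percolation exponents $\nu=4/3$ and $\beta=5/36$ suggest that for $\kappa=0$ the best exponent is $\gamma=2\nu-\beta-1-\alpha$. For $\alpha=1$ this gives $\zeta^\gamma=T^{-19/72}$, which changes only by a factor 1.3 when $T$ changes threefold. This is compatible with the good collapse in Ref. [3].

## Bounds on the conductivity

Below, $c$ and $C$ are positive constants independent of $T$ and of the sample size. We use three standard properties of Poisson processes [11,12].

- The Mecke formula: the mean of a sum over tuples of distinct sites is the integral, against the intensity, of the mean with those sites added.
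- The FKG inequality: increasing events are positively correlated.
- The BK inequality: the probability that two local increasing events occur on disjoint sets of sites is at most the product of their probabilities.

Let $B_r=[-r,r]^2$, and let $Q_h(r,R)$ be the probability that $G_h$ connects a site in $B_r$ to a site outside $B_R$. Put $a_h(r)=Q_h(r,3r)$. Fix $h_{\max}$ so large that $G_{h_{\max}}$ percolates, and let $r_k=10^{k+1}h_{\max}$ for $k\ge0$. For $h\le h_{\max}$ and $r_0\le r\le R$,
$$
a_h(10r)\le C_0\,a_h(r)^2,\tag{13}
$$
$$
a_h(R)\le C\,(R/r)\,Q_h(r,R)^2.\tag{14}
$$

For Eq. (13), a path from $B_{10r}$ out of $B_{30r}$ realizes a translate of the event defining $a_h(r)$ around one of boundedly many points of $\partial B_{10r}$. It does the same on $\partial B_{20r}$, and the two events are independent.

For Eq. (14), cut a self-avoiding path from $B_R$ out of $B_{3R}$ at a link crossing $\partial B_{2R}$. This leaves two disjoint paths that reach distance $R$ from one of $CR/r$ translates of $B_r$. Then apply BK.

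Take $C_0\ge1$ and $p_0=1/2C_0$. If $a_h(R)\le p_0$, Eq. (13) gives $a_h(10^kR)\le2^{-2^k}$. The largest diameter of the clusters meeting a unit square then has a stretched exponential tail on the scale $R$. We define $h_c$ as the supremum of the $h$ for which $a_h(r_k)\to0$. It is positive by comparison with a branching process. For $h<h_c$, cluster diameters and sizes have all moments.

For a cluster $K$, let $x_K$ be the mean of $x_i$ with weights $m_i$. The polarizability of the clusters of $G_h$ is
$$
\Pi_h=\overline{\sum_K\sum_{i\in K}m_i(x_i-x_K)^2}.
$$

**Lemma 1.** *If $a_h(R)\le p_0$ for some $R\ge r_0$, then, up to terms that vanish for large samples,*
$$
D(s)\le CR^2e^{-\zeta h}+s\,\Pi_h.\tag{15}
$$

*Proof.* In Eq. (4) take $f_i=x_K-x_i$ on each cluster. On clusters wider than a quarter of the torus take $f=0$; the links inside them give a vanishing contribution for large samples.

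Since $H\ge\mathrm{diag}(1/m_i)$, the second term in Eq. (4) is at most $s\Pi_h$. Pairs within a cluster give zero in the first term. For pairs in different clusters,
$$
g_{ij}\le e^{-(\zeta-1)h}e^{-h_{ij}},\qquad |x_{ij}+f_j-f_i|\le r_{ij}+d_i+d_j,
$$
where $d_i$ is the diameter of the cluster of $i$. The sum of $e^{-h_{ij}}(1+r_{ij}^2)$ over $i$ in a unit square and all $j$ has a bounded second moment. The largest $d_i$ in that square has fourth moment at most $CR^4$. The Cauchy–Schwarz inequality gives the claim. ∎

**Lemma 2.** *Let charges $q_i$ be placed on disjoint connected subgraphs $K$ of $G_h$ that do not wind around the torus, with zero total charge on each. Let $p=\sum q_ix_i$ be their dipole moment. Then*
$$
\frac{D(s)}{s}\ge\frac{\bar p^{\,2}}{s\overline{\mathcal R}+\overline{\langle q,Hq\rangle}},\qquad
\mathcal R=4e^{\zeta h}\sum_K|K|^2\sum_{i\in K}q_i^2.\tag{16}
$$

*Proof.* Let $J$ be the flow on spanning trees of the subgraphs with net inflow $q_i$ at site $i$. On each link of $K$ we have $J^2\le|K|\sum_{i\in K}q_i^2$, so $\sum J_{ij}^2/g_{ij}\le\mathcal R$. For every $f$,
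$$
p=\sum_{i<j}J_{ij}(x_{ij}+f_j-f_i)-\langle q,f\rangle .
$$
Take the minimizing $f$, average, and apply Cauchy–Schwarz. This gives $\bar p^{\,2}\le D(s)\big(\overline{\mathcal R}+\overline{\langle q,Hq\rangle}/s\big)$. ∎

*Proof of Theorem 2.* With $m_K=\sum_{i\in K}m_i$, the contribution of $K$ to $\Pi_h$ is $\sum_{i,j\in K}m_im_jx_{ij}^2/2m_K$. Apply the Mecke formula and substitute $u_i=t/\zeta$ and $u_j=t'/\zeta$. This produces the factor $\zeta^{-2-2\alpha}$ and gives $m_i=1/[4\cosh^2(t/2)]$.

The other sites of the cluster are finite in number and have nonzero energies $u$, so their weights tend to zero as $\zeta\to\infty$. The integrand is bounded by, and converges to, $\tau_h(\mathbf r)x^2|tt'|^\alpha m_im_j/2(m_i+m_j)$. Hence
$$
\zeta^{2+2\alpha}\Pi_h\to\Phi(h).
$$
Dominated convergence also shows that $\Phi$ is continuous on $(0,h_c)$, since almost surely no link has $h_{ij}=h$.

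Let $s=\omega$ or $2\omega$. Apply Lemma 1 at level $h+t$, with $t>0$ small. Apply Lemma 2 at level $h-t$ with $q_i=m_i(x_i-x_K)$, so that $\bar p=\overline{\langle q,Hq\rangle}=\Pi_{h-t}$. We get
$$
\frac{\Pi_{h-t}^2}{\Pi_{h-t}+Ce^{-\zeta t}}\le\frac{D(s)}s\le\Pi_{h+t}+Ce^{-\zeta t}.
$$
Letting $\zeta\to\infty$ and then $t\to0$ gives $\zeta^{2+2\alpha}D(s)/s\to\Phi(h)$.

By Eq. (5), the two quantities in Eq. (12), without their prefactor, are the $\mu$-integrals of $1/(i\omega+\lambda)$ and of $(2/\pi\lambda)\arctan(\lambda/\omega)$. Each kernel differs from $1/(\omega+\lambda)$ by at most $C\omega/(\omega+\lambda)^2$. Finally,
$$
\int\frac{\omega\,\mu(d\lambda)}{(\omega+\lambda)^2}\le2\Big[\frac{D(\omega)}\omega-\frac{D(2\omega)}{2\omega}\Big]=o(\zeta^{-2-2\alpha}).\qquad∎
$$

*Proof of the Corollary.* Let $\Lambda(\zeta)=-\ln D(0)$. It is continuous, because in the original units each $\ln g_{ij}$ is Lipschitz in $1/T$ with constant $CW$.

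Fix $b\in(0,h_c)$. By Lemma 1, $\Lambda(\zeta)-b\zeta\to\infty$. So there is $\zeta'<\zeta$, tending to infinity, with $\Lambda(\zeta')=\Lambda(\zeta)-b\zeta$. Along a subsequence $\zeta'/\zeta\to\theta\in[0,1]$.

The range $h\in[t,2t]$ at $\zeta'$ covers the same values of $\tilde\omega$ as the range $h\in b+(\zeta'/\zeta)[t,2t]$ at $\zeta$. If $F$ existed, the integrals of $\mathrm{Re}\,D(i\omega)/\omega^2$ over these two frequency ranges would agree within a constant factor. The second limit in Eq. (12) is locally uniform by monotonicity. Therefore, for small $t$,
$$
\theta^{2+2\alpha}\,[\Phi(b+2\theta t)-\Phi(b+\theta t)]\asymp\Phi(2t)-\Phi(t).
$$
Rescaling positions and energies by $h$ turns $G_h$ into $G_1$ with the intensity multiplied by $h^{3+\alpha}$. So $\Phi(h)/h^4$ is positive and nondecreasing, and the right side is positive and $O(t^4)$. It follows that $\theta>0$. Summing over $t,t/2,t/4,\dots$ then shows that $\Phi$ has zero right derivative at $b$. As $b$ was arbitrary, $\Phi$ would be constant, which is false. ∎

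## Clusters near the threshold

It remains to prove Eq. (8), since Eqs. (9) and (10) follow from it by Eq. (6). We first identify clusters that can follow the field, and then show that they are large.

Let $L_*$ be the first scale $r_k\ge\zeta^3$, and choose $h_*$ with $a_{h_*}(L_*)=p_0$. For large $\zeta$ it exists by continuity and lies in $[h_c/2,h_{\max}]$. By Eq. (13), $a_{h_*}(r_k)\ge p_0$ for all $r_k\le L_*$. Lemma 1 gives
$$
D(0)\le C\zeta^6e^{-\zeta h_*}.\tag{17}
$$
Put
$$
\delta=\frac{26\ln\zeta}{\zeta},\qquad h_-=h_*-\delta,\qquad h'=h_-+\frac2\zeta .
$$

Call a site *active* if $|u|\le1/\zeta$. Active sites have $m_i>1/6$ and density $\rho=2\zeta^{-1-\alpha}/(1+\alpha)$.

Call a set of sites *regular* if it has diameter at most $\zeta^4$, at most $\zeta^9$ members, and at most $\ln^2\zeta$ active members in any axis-parallel square of area $1/\rho$. By the diameter tail and Poisson tails, the probability that an irregular cluster of $G_{h'}$ meets a given unit square decays faster than any power of $\zeta$.

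Suppose that the charges in Lemma 2 sit on active sites of regular subgraphs of $G_{h'}$. For $s\le\zeta D(0)$, Eq. (17) gives $s\mathcal R\le C\zeta^{7+18-26}\sum q_i^2$. Hence
$$
\frac{D(s)}s\ge\frac{\bar p^{\,2}}{7\,\overline{\sum q_i^2}+\overline U},\qquad
U=\sum_{i,j}\frac{\kappa\,q_iq_j}{\sqrt{1+r_{ij}^2/\zeta^2}}.\tag{18}
$$
Here $U$ is the Coulomb term of Eq. (3) in the new units, periodic images included.

Let $\mathsf P$ be the law of $G_{h_-}$. Multiplying all positions and energies by $h_-/h_*$ turns $G_{h_*}$ into $G_{h_-}$ with the intensity multiplied by $1+\delta'$, where $0<\delta'\le C\delta$. Call this law $\mathsf P'$. We compare the two laws by a Poisson version of the entropic bound of Dewan and Muirhead [13], whose idea goes back to Ref. [14].

**Lemma 3.** *Let a local event $A$ be decided by inspecting disjoint regions of $(\mathbf r,u)$ space in turn, each chosen from the sites found so far. Let $\mathcal W$ be the $\mathsf P$-mean of the total intensity of the inspected regions. Then*
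$$
\sqrt{\mathsf P'(A)}\le\sqrt{\mathsf P(A)}+C\delta\sqrt{\mathcal W}.\tag{19}
$$

*Proof.* Given the past, the sites in the next region are Poisson under both laws. A region of intensity $w$ adds $w[\delta'-\ln(1+\delta')]\le w\delta'^2/2$ to the relative entropy of $\mathsf P$ with respect to $\mathsf P'$. By the chain rule, the relative entropy of the whole record is at most $\mathcal W\delta'^2/2$. Relative entropy bounds $\int(\sqrt{d\mathsf P}-\sqrt{d\mathsf P'})^2$ from above, and this integral is at least $(\sqrt{\mathsf P(A)}-\sqrt{\mathsf P'(A)})^2$. ∎

### Case (a)

Let $\chi=\int\tau_{h_-}d^2r$. We first show that
$$
\chi\ge c\,\zeta^{4/3}(\ln\zeta)^{-5/3},\tag{20}
$$
in the spirit of the exponent inequalities of Refs. [13,14]. We may assume $\chi\le\zeta^2$.

Add a zero-energy site at the origin, and let $A_R$ be the event that its cluster leaves $B_R$. By the Mecke formula the mean size of this cluster under $\mathsf P$ is at most $C\chi$. Exploring it generation by generation decides $A_R$ with $\mathcal W\le C\chi$.

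Some generation $k\le C\chi$ has mean size at most $1/2$. The later generations lie in the uninspected region, and each site of generation $k$ is dominated by a zero-energy site. Hence $\mathsf P(A_{R+kh_-})\le\mathsf P(A_R)/2$, and so
$$
\mathsf P(A_R)\le2^{1-cR/\chi}.
$$

On the other hand, Eq. (14) gives $Q_{h_*}(r_0,R)\ge cR^{-1/2}$ for $r_0\le R\le L_*$. A union bound over the sites in $B_{r_0}$, again dominated by zero-energy sites, gives
$$
\mathsf P'(A_R)\ge cR^{-1/2}\qquad\text{for }r_0\le R\le L_*/4.
$$
Take $R=C\chi\ln\zeta$, with $C$ so large that $\mathsf P(A_R)\le\zeta^{-10}$. Then Eq. (19) gives $(\chi\ln\zeta)^{-1/4}\le C\delta\sqrt\chi$, which is Eq. (20).

Now let $n_K$ be the number of active sites in a cluster $K$ of $G_{h'}$. Replacing zero-energy sites by active ones raises any $h_{ij}$ by at most $2/\zeta$. The Mecke formula therefore gives
$$
\overline{\sum\nolimits_K n_K^2}\ge\rho^2\chi .
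$$
Clusters with $n_K<\ln^3\zeta$ contribute at most $\rho\ln^3\zeta$. This is negligible, because for $\alpha<1/3$ the product $\rho\chi$ grows as a power of $\zeta$. Irregular clusters are also negligible, by Cauchy–Schwarz and their small probability. Discard both kinds.

In a remaining cluster, at most $C(1+\rho t^2)\ln^2\zeta$ active sites lie within distance $t$ of any point. So the squared distances of the active sites from their centroid add up to at least $cn_K^2/(\rho\ln^2\zeta)$.

On each such site let $q_i$ be the $x$ component of its displacement from the centroid. By symmetry between the axes,
$$
\bar p=\overline{\sum q_i^2}\ge c\rho\chi/\ln^2\zeta .
$$
Equations (18) and (20) give $D(s)/s\ge c\,\zeta^{1/3-\alpha}(\ln\zeta)^{-11/3}$. This proves case (a).

### Case (b)

For $\alpha=1$ only a fraction $\zeta^{-2}$ of the sites is active, so we need clusters of mass well above $\delta^{-2}$. We obtain them by applying Lemma 3 to the boundary of a cluster, which is much lighter than the cluster itself. A similar exploration was used in Ref. [15] to bound the four-arm exponent.

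For symmetric rates, draw a disk of radius $(h-|u_i|)/2$ around each site with $|u_i|<h$, and call their union the occupied set. Two such sites are linked exactly when their disks meet. Any other site lies inside the disks of all its neighbors. Paths of $G_h$ therefore lie in the occupied set, and sites whose disks are joined by an occupied path belong to one cluster.

We use the theorem of Köhler-Schindler and Tassion [16]. It gives a homeomorphism $\psi$ of $[0,1]$ with the following property. In any positively associated bond percolation with the symmetries of $\mathbb Z^2$, if a $6n\times2n$ rectangle is crossed the short way with probability $P$, then it is crossed the long way with probability at least $\psi(P)$. Applying this to the bonds of a fine grid that lie in the occupied set, and letting the mesh vanish, gives the same statement for the occupied set.

*The length scale.* Since $a_{h_*}(r_k)\ge p_0$, a $6r_k\times2r_k$ rectangle is crossed the short way at level $h_*$ with probability at least $p_0/4$, for all $r_k\le L_*$. Apply the theorem and glue long crossings by FKG. Under $\mathsf P'$, every $3r\times r$ rectangle with $r_0\le r\le L_*/2$ is then crossed the long way with probability at least a constant $c_1>0$.

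Let $L$ be the first $r_k\le L_*/10$ at which this probability under $\mathsf P$ is below $c_1/4$. If there is none, put $L=L_*/10$. From here on we work under $\mathsf P$. By gluing, occupied crossings and circuits of any fixed shape have probability at least $c$ on all scales up to any fixed multiple of $L$.

Let $Q(r,R)$ now denote the probability of an occupied path from $B_r$ to $\partial B_R$, equal to 1 if $r\ge R$, and put $Q(R)=Q(r_0,R)$. As usual [17], circuits and FKG allow such paths to be extended and joined. Changing a radius by a bounded factor thus changes $Q$ by a bounded factor. For $r_0\le r\le R\le10L$ we have
$$
Q(r)\,Q(r,R)\le C\,Q(R),\qquad Q(r,R)\ge c\sqrt{r/R},\qquad Q(r)\le C\,Q(R)\sqrt{R/r}.\tag{21}
$$
The first bound is the joining of paths, the second follows from Eq. (14), and the third combines them.

A vacant path from $B_{3r_0}$ to $\partial B_R$ requires the absence of occupied circuits in a number of independent annuli proportional to $\ln R$. Its probability is therefore at most $CR^{-\eta}$, for some fixed $\eta\in(0,1/2)$.

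*The mass.* We claim that
$$
L^2Q(L)\ge c\,\delta^{-2-\eta}.\tag{22}
$$
If $L=L_*/10$, this follows from $Q(L)\ge cL^{-1/2}$.

Otherwise, decide the crossing of the $3L\times L$ rectangle as follows. Regard its left side as occupied and its top as vacant. Follow the interface from their common corner until it reaches the right side or the bottom, inspecting the unit squares within distance $r_0$ of it, with energies $|u|<h_-$.

An interior square at distance $d\ge10r_0$ from the boundary is inspected only if both an occupied and a vacant path run from its neighborhood to distance $d$. One event is increasing and the other decreasing, so by FKG the probability is at most $CQ(d)d^{-\eta}$. With Eq. (21),
$$
\mathcal W\le CL\Big[1+\int_{r_0}^LQ(t)\,t^{-\eta}\,dt\Big]\le CL^{2-\eta}Q(L).
$$
The crossing probability is at least $c_1$ under $\mathsf P'$ and below $c_1/4$ under $\mathsf P$. Lemma 3 therefore gives $\mathcal W\ge c\delta^{-2}$. In particular $L\ge c/\delta$, and Eq. (22) follows.

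*The active sites.* Let $Y$ be the number of active sites in $B_L$ joined to $\partial B_{2L}$ by an occupied path, and let $2n$ be its mean. By the Mecke formula and FKG, $n\asymp\rho L^2Q(L)$. So for large $\zeta$, Eq. (22) gives
$$
n\ge\zeta^{1-\alpha+\eta/2}.\tag{23}
$$

Two counted sites at distance $d\ge10r_0$ each have a path to distance $d/4$, and there is a further path from distance $2d$ to distance $L$. These three events are independent. By Eq. (21) their joint probability is at most
$$
Q(d/4)^2\,Q(2d,L)\le C\,Q(L)^2\sqrt{L/d}.
$$
The same bound holds for $d<10r_0$, where the probability is at most $CQ(L)$. Integrating, the mean of $Y^2$ is at most $2n+Cn^2$. The Paley–Zygmund inequality gives $\mathsf P(Y\ge n)\ge c$.

Fill the sample with disjoint cells of side $12L$. In each cell, consider the two points $\mathbf z_\pm=(\pm3L,0)$ relative to its center, and let $Y_\pm$ be the counts $Y$ around them. Call the cell *good* if:

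1. $Y_+\ge n$ and $Y_-\ge n$;
2. each annulus $\mathbf z_\pm+(B_{2L}\setminus B_L)$ contains an occupied circuit around its center;
3. the rectangle $[-3L,3L]\times[-L,L]$ is crossed the long way;
4. the sites of the cell with $|u|<h_-$ form a regular set.

Conditions 1–3 are increasing, and condition 4 fails with vanishing probability. By FKG, a cell is good with probability at least $c$.

In a good cell all counted sites belong to one regular connected subgraph inside the cell. Put the charge $\pm1/Y_\pm$ on each counted site near $\mathbf z_\pm$. The cell then has dipole moment at least $4L$ and $\sum q_i^2\le2/n$. Thus
$$
\bar p\ge\frac cL,\qquad \overline{\sum q_i^2}\le\frac{C}{nL^2}.
$$
For $\kappa=0$, Eq. (18) gives $D(s)/s\ge cn$, and Eq. (23) finishes the proof.

*The Coulomb energy.* Finally let $\alpha=1$ and $\kappa>0$, so that $\rho=\zeta^{-2}$. By regularity, a good cell has at most $C(1+r^2/\zeta^2)\ln^2\zeta$ charged sites within distance $r$ of any point. The kernel in $U$, evaluated at the $k$-th nearest of them, is therefore at most $C\ln\zeta/\sqrt k$. Summing over $k\le Y_\pm$ shows that the self-energy of the cell is at most $C\ln\zeta/\sqrt n$.

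Each good cell is neutral, and the second derivatives of the kernel are $O(\zeta/r^3)$. Two cells with centers at distance $R$ thus interact with energy at most $C\zeta L^2/R^3$ in modulus. The sum over all other cells and their periodic images is at most $C\zeta/L\le C/\sqrt n$, since $n\le2\rho L^2$.

Hence $\overline U\le C\ln\zeta/(L^2\sqrt n)$, and Eqs. (18) and (23) give
$$
\frac{D(s)}s\ge\frac{c\sqrt n}{\ln\zeta}\ge\zeta^{\eta/5}
$$
for large $\zeta$. This completes the proof of Theorem 1. ∎
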